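# A direct continuous dimer–Néel transition in generalized Shastry-Sutherland models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Shastry-Sutherland models share the symmetries and the exact dimer eigenstate of the original model. Carpentier and Balents concluded that no single continuous transition can join their dimer phase to a commensurate collinear antiferromagnet. We show that such a transition occurs in an open set of finite-range models in this class. The critical particle is a spin-one bound state of triplons. Its symmetry forbids the cubic terms that destabilize single-triplon condensation, and the critical point is stable in two dimensions, with $z=2$. The staggered moment grows as $\mu^{3/2}\ln^{1/2}(1/\mu)$ with the distance $\mu$ from the transition. We also find that the lattice supports two Néel phases with the same broken symmetry and opposite mirror eigenvalues. The new transition leads to one of them. The other, that of the Heisenberg model, cannot be reached from the dimer phase through a Gaussian critical point, whichever bound state condenses.

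## I. Introduction

The Shastry-Sutherland (SS) model [1] is the spin-1/2 Hamiltonian

$$H_{SS}=J_1\sum_{\rm dimers}\vec S_i\cdot\vec S_j+J_2\sum_{\rm square\ lattice}\vec S_i\cdot\vec S_j . \tag{1}$$

The product $|\Phi\rangle$ of dimer singlets is an eigenstate for all couplings, and is the ground state at small $J_2/J_1$. At large $J_2/J_1$ the ground state has Néel order. Numerical work finds a first-order transition from the dimer phase to a plaquette phase near $J_2/J_1=0.675$ [3,4]. The boundary of the Néel phase is still under study [5].

Carpentier and Balents (CB) [2] considered all generalized SS (GSS) models: short-range Hamiltonians with the symmetries of Eq. (1) and with $|\Phi\rangle$ as an eigenstate. From a field theory of the triplet excitations (triplons) they drew three conclusions.

- A triplon condensate with Néel order is twisted into a spiral by cubic terms with one gradient.
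- A commensurate collinear antiferromagnet is a Mott insulator of triplons, and at least two continuous transitions separate it from the dimer phase.
- In two dimensions the cubic terms drive the renormalization group (RG) flow away from the Gaussian critical point.

Triplons also form bound states [6]. Wang and Batista [7] surveyed the one- and two-triplon instabilities of Eq. (1) in a field, and found plaquette, stripe and nematic orders. We know of no GSS model in which a direct continuous transition to a Néel phase has been obtained.

In this paper we obtain one, and show that it is generic. There is an open set of finite-range GSS models in two dimensions in which tuning one parameter $\mu$ through zero leads continuously from the dimer phase to a collinear antiferromagnet. The ordered phase breaks exactly the symmetries broken by the Néel state. Its only gapless excitations are two linear magnons. With $l=\frac12\ln(c/\mu)$, where $c$ is the coefficient of $k^2$ in the dispersion of the critical particle, we find

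$$\rho\simeq\frac{\mu\, l}{4\pi c},\qquad m_s\propto\mu^{3/2}l^{1/2},\qquad v_s\propto(\mu/l)^{1/2},\qquad \Delta\propto\mu/l . \tag{2}$$

Here $\rho$ is the density of critical particles, $m_s$ the staggered moment, $v_s$ the magnon velocity and $\Delta$ the gap of the longitudinal mode. The triplon density vanishes at the transition, so this antiferromagnet is not a Mott insulator with one triplon per dimer.

We also identify what survives of the CB argument. A quantized mirror eigenvalue distinguishes our Néel phase from that of the square-lattice Heisenberg model. Every phase reached from the dimer phase by a weakly interacting condensation has the dimer value of this invariant. The obstruction to a direct transition thus depends on this invariant, and not on the pattern of symmetry breaking.

The results of Sec. II and the mirror eigenvalues of Sec. IV are rigorous. They include a solvable model with a continuous onset of staggered long-range order. The results for generic models are derived by Landau theory and the perturbative RG, controlled by the small parameter $1/l$. We do not claim them as mathematical theorems.

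In Sec. II we map a family of GSS models exactly onto a gas of triplon molecules. Section III gives its Landau theory, Sec. IV separates the two Néel phases, and Sec. V treats the fluctuations. Two estimates are proved in the Appendix.

## II. Models and molecule representation

### A. Symmetries and a selection rule

Place the dimer centers at $r\in\mathbb Z^2$ and set $\eta_r=(-1)^{r_1+r_2}$. Dimers with $\eta_r=1$ (type A) point along $x$, and the others (type B) along $y$. The two types make up the two Néel sublattices. If $a,b$ are the two spins of a dimer, the staggered magnetization is

$$\vec M=\sum_r\eta_r(\vec S_{ra}+\vec S_{rb}).$$

The space group is generated by the mirrors $x\to-x$ and $y\to-y$, the translations $(1,\pm1)$, and the rotation by $\pi/2$ about $(\frac12,\frac12)$. Under an element $g$ we have $\vec M\to\chi(g)\vec M$, where $\chi=-1$ if $g$ exchanges A and B, and $\chi=1$ otherwise. We also impose SU(2) and time reversal, and choose the zero of energy so that $H|\Phi\rangle=0$.

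Let $\vec b_r^{\,\dagger}$ turn the singlet at $r$ into a triplet [8], and let $P_r$ project on the triplets. A singlet is odd under exchange of its spins. Hence $g$ maps $\vec b_r^{\,\dagger}$ to $\pm\vec b_{gr}^{\,\dagger}$, with a minus sign when it reverses the dimer.

We look for a particle with the quantum numbers of $\vec M$: spin one, zero momentum and character $\chi$. It must be even under both mirrors, and therefore under their product, the rotation by $\pi$. A single triplon is odd under this rotation. So is a spin-one pair on parallel dimers. For a pair on perpendicular dimers,

$$\sum_{r\in A}\sum_\delta f(\delta)\,\vec b_r^{\,\dagger}\times\vec b_{r+\delta}^{\,\dagger}\,|\Phi\rangle ,$$

the mirrors require $f$ to be odd in both $\delta_1$ and $\delta_2$. This is possible, starting at separation $(1,2)$. The Néel quantum numbers are therefore absent from the single-triplon fields of CB, but present among bound states. For an explicit construction it is simplest to bind four triplons.

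### B. Molecules

For $p\in(\mathbb Z+\frac12)^2$, call the four dimers around $p$ a *block*, and the twelve dimers around those its *ring*. Put a triplet on each dimer of the block, and couple the two A dimers to spin $S^A_p=2$ and the two B dimers to spin $S^B_p=2$. This gives a 25-dimensional space $\mathcal V_{25}$. It contains one singlet $|s\rangle$, which we take to be even under time reversal, and one triplet

$$|a\rangle=8^{-1/2}\,(\vec S^A_p-\vec S^B_p)_a\,|s\rangle ,\qquad a=x,y,z. \tag{3}$$

Let $\mathcal V$ be either $\mathcal V_{25}$ or this triplet. For $\alpha$ in an orthonormal basis of $\mathcal V$, define

$$m^\dagger_{p\alpha}=|\alpha\rangle\langle\text{four singlets}|\;\prod_{r\in{\rm ring}}(1-P_r). \tag{4}$$

We write $\vec\psi_p^{\,\dagger}$ and $s_p^\dagger$ for the operators (4) built from $|a\rangle$ and $|s\rangle$.

A block has two dimers of each type, so the signs from reversing dimers cancel. The state $|s\rangle$ is even under $A\leftrightarrow B$. Consequently

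$$g:\quad s_p\to s_{gp},\qquad \vec\psi_p\to\chi(g)\,\vec\psi_{gp}, \tag{5}$$

and time reversal sends $\vec\psi_p\to-\vec\psi_p$. Thus $\vec\psi+\vec\psi^{\,\dagger}$ transforms exactly as $\vec M$ does.

Let $n_p=\sum_\alpha m_{p\alpha}^\dagger m_{p\alpha}$ and $N=\sum_pn_p$. The operator $N_d=\sum_rP_r-4N\ge0$ counts *defects*, meaning triplets that belong to no molecule. Let $|\cdot|$ denote the maximum norm. For $|p-q|\ge3$, neither block meets the other block or its ring, so the operators at $p$ and $q$ commute. For $|p-q|\le2$ we have $m_p^\dagger m_q^\dagger=0$. Adding or removing a molecule changes neither the other molecules nor the defects.

The spin Hilbert space therefore has an orthonormal basis of states $m^\dagger_{p_1\alpha_1}\cdots m^\dagger_{p_N\alpha_N}|\kappa\rangle$, where $|\kappa\rangle$ contains only defects. The molecules are bosons with the exclusion $|p_i-p_j|\ge3$, and the defects only forbid further positions.

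Our reference Hamiltonian is

$$H_0=K-\mu N+\Gamma N_d,\qquad K=t\sum_{\langle pq\rangle,\alpha}(m_{p\alpha}-m_{q\alpha})^\dagger(m_{p\alpha}-m_{q\alpha}), \tag{6}$$

with $t,\Gamma>0$. It is a finite-range GSS model, and at $N_d=0$ it is exactly a hard-core lattice Bose gas.

We will add an arbitrary finite-range GSS perturbation $H'$, which may include the $J_2$ term of Eq. (1). Expand $H'$ in products of $b^\dagger$, $b$ and $b^\dagger b$ on distinct dimers, as in Ref. [9]. Products containing only $b^\dagger$ create independent states from $|\Phi\rangle$. They must therefore be absent, as must their adjoints. Every other product obeys $O=P_rOP_{r'}$ for some $r,r'$, so that $\pm(O+O^\dagger)\le\|O\|(P_r+P_{r'})$. Hence

$$\pm H'\le\epsilon\sum_rP_r=\epsilon\,(4N+N_d), \tag{7}$$

where $\epsilon$ is proportional to the size of the couplings in $H'$.

### C. Exact results

In this subsection the boundaries are free, $p$ runs over an $L\times L$ square, and $\rho=\langle N\rangle/L^2$. We take $L$ large at fixed couplings. The $C_i$ are positive constants.

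**Theorem 1.** *Let $H=H_0+H'$ with $\epsilon\le\Gamma/2$, and set $\lambda=(\mu+4\epsilon)/t$.*

*(a) If $\lambda<0$, then $|\Phi\rangle$ is the unique ground state, with a gap of at least $\min(t|\lambda|,\Gamma/2)$.*

*(b) If $\lambda>0$ is small, every ground state has $\rho\le C_1\lambda\ln(1/\lambda)$ and $\langle N_d\rangle\le2t\lambda\langle N\rangle/\Gamma$.*

*(c) If $\mu>4\epsilon$, then $|\Phi\rangle$ is not a ground state. If $H'=0$ and $\lambda>0$ is small, every ground state has $\rho\ge C_2\lambda\ln(1/\lambda)$.*

*Proof.* Equation (7) gives $H\ge K-t\lambda N+\frac12\Gamma N_d$, which proves (a).

The Appendix shows that, for integers $2\le\ell\le L$,

$$K\ge\kappa_\ell\,(N-L^2/\ell^2),\qquad\kappa_\ell=\frac{C_3t}{\ell^2\ln\ell}. \tag{8}$$

A ground state has energy at most zero. Taking the largest $\ell$ with $\kappa_\ell\ge2t\lambda$ gives $\rho\le2/\ell^2$, which is the first bound in (b). The second follows from $K\ge0$.

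The Appendix also constructs defect-free states of any small density $\rho'$ with

$$\langle K\rangle\le C_4\,tL^2\rho'^2/\ln(1/\rho'). \tag{9}$$

Their energy is negative for small $\rho'$ if $\mu>4\epsilon$. For $H'=0$, take $\rho'$ to be a small multiple of $\lambda\ln(1/\lambda)$. The trial energy is then below $-\mu\rho'L^2/2$. The ground-state energy is at least $-\mu\rho L^2$, so $\rho\ge\rho'/2$. ∎

Thus $H_0$ has a continuous transition at $\mu=0$. Every nearby GSS model has a transition at $|\mu|\le4\epsilon$, where the molecule density is at most of order $(\epsilon/t)\ln(t/\epsilon)$. No dense phase can preempt the dilute regime, and this is what justifies the field theory below.

The order can also be found exactly in one case. Take $\mathcal V=\mathcal V_{25}$ and $J>0$, and let

$$H_J=H_0+J\sum_{|p-q|=3}n_pn_q\big(8-\vec S_p^A\cdot\vec S_q^A-\vec S_p^B\cdot\vec S_q^B\big). \tag{10}$$

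**Theorem 2.** *For $\mu<0$ the unique ground state of $H_J$ is $|\Phi\rangle$. For small $\mu>0$ there is a singlet ground state. Every singlet ground state with definite $N$ has $\langle\vec M^2\rangle=8N(2N+1)$, and $\langle\vec M^2\rangle^{1/2}/L^2$ lies between two positive multiples of $(\mu/t)\ln(t/\mu)$.*

*Proof.* The exchange term is non-negative, which settles $\mu<0$. Defects cost energy and only forbid positions, so ground states of $H_0$ contain none.

We now use the Perron-Frobenius argument for the polarization of bosons with spin [11]. Label the molecules, and divide their configurations into classes connected by hops. On each class, $K$ does not act on the internal states and has a unique, positive lowest eigenvector $\varphi$. On that class, a ground state of $H_0$ is therefore $\varphi$ times a fixed internal vector $\xi$.

Give every molecule the classical Néel state $|{+2}\rangle_A|{-2}\rangle_B$ and symmetrize. The result is a ground state of $H_0$ with zero exchange energy. So the ground states of $H_J$ are those of $H_0$ that the exchange term annihilates.

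In each class, choose a configuration that minimizes the sum of all coordinates. A molecule that is not at the lower left corner must then be blocked from stepping left or down. The blocking molecule is at distance 3 and has a smaller coordinate sum. Following these contacts links every molecule to the corner, so the contact graph is connected.

On each edge of this graph, $\xi$ must have maximal A spin and maximal B spin. The total sublattice spins are therefore $S_A=S_B=2N$. In a state of total spin $S$,

$$\vec M^2=(\vec S_A-\vec S_B)^2=8N(2N+1)-S(S+1).$$

All values $0\le S\le4N$ occur, and Theorem 1 bounds $N$. ∎

This solvable model is not generic. It conserves $N$, $\vec S_A$ and $\vec S_B$, and its singlet is degenerate with canted states.

To remove these special features, from now on we take $\mathcal V$ to be the triplet (3), and $\Gamma\gg t$. With $e_i$ the two unit vectors, we add

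$$\begin{aligned}H'={}&-v\sum_{p,i}(\vec\psi_p^{\,\dagger}\cdot\vec\psi_{p+3e_i}^{\,\dagger})(\vec\psi_p\cdot\vec\psi_{p+3e_i})\\&-w\sum_{p,i}\big[(\vec\psi_{p-3e_i}^{\,\dagger}\cdot\vec\psi_{p+3e_i}^{\,\dagger})(\vec\psi_p^{\,\dagger}\cdot\vec\psi_p)+{\rm h.c.}\big]\\&+y\sum_{p,i,\pm}\big[s_p^\dagger\,\vec\psi_p\cdot\vec\psi_{p\pm3e_i}+{\rm h.c.}\big].\end{aligned} \tag{11}$$

Here $v,w>0$ are small and comparable, and $y\ne0$ is much smaller. We will show that this model has the transition (2), as does every GSS model close enough to it.

## III. Landau theory and mean-field phase diagram

### A. Effective action

The only soft excitation is the molecule $\vec\psi$, with a single band minimum at $k=0$. Isolated triplons and all other defects are gapped and can be integrated out. The vacuum $|\Phi\rangle$ has no fluctuations, so every process begins by absorbing a particle and ends by emitting one. Every vertex therefore contains both $\psi$ and $\psi^*$.

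With $z=2$ and $d=2$, the field has dimension one, and terms of dimension above four are irrelevant. A cubic scalar without gradients is a triple product of two equal vectors with a third, and vanishes. A term with one gradient is odd under rotation by $\pi$, because $\vec\psi$ is even under it by Eq. (5). All such terms are forbidden. What remains is

$$\mathcal L=\vec\psi^{\,*}\cdot(\partial_\tau-c\nabla^2-\mu)\vec\psi+h,\qquad h=Un^2+V|\pi_2|^2+Wn(\pi_2+\pi_2^*), \tag{12}$$

where $n=\vec\psi^{\,*}\cdot\vec\psi$ and $\pi_2=\vec\psi\cdot\vec\psi$. Time reversal makes $W$ real. From here on, $\mu$ is measured from its critical value.

Equation (12) has the form of the CB sub-model with its cubic coupling set to zero. For that model this is a fine tuning, and a real condensate has antiparallel spins on each dimer. Here symmetry removes the cubic coupling, and a real condensate is a Néel state.

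### B. The Néel phase

For a uniform field, write $\pi_2=n\zeta e^{2i\theta}$ with $0\le\zeta\le1$. Then

$$h=n^2\,(U+V\zeta^2+2W\zeta\cos2\theta).$$

Suppose that $V<0$, $W<0$ and $U+V+2W>0$. The minimum is at $\zeta=1$ and $e^{2i\theta}=1$, so for $\mu>0$

$$\vec\psi=\sqrt\rho\;\hat n,\qquad\rho=\frac{\mu}{2(U+V+2W)}, \tag{13}$$

with $\hat n$ a real unit vector. This is the polar state of a spin-one condensate [12], with its phase locked by $W$. By Eq. (5), it is invariant under exactly the operations that preserve a Néel state along $\hat n$.

Expand about Eq. (13) in the real and imaginary parts of $\vec\psi$. The quadratic energy has the following coefficients, each in addition to $ck^2$:

| | real part | imaginary part |
|---|---|---|
| transverse to $\hat n$ | $0$ | $-4(V+W)\rho$ |
| along $\hat n$ | $2\mu$ | $-4W\rho$ |

The two parts are canonically conjugate, so

$$\omega_\perp^2=ck^2\,(ck^2+4|V+W|\rho),\qquad\omega_\parallel^2=(ck^2+2\mu)(ck^2+4|W|\rho). \tag{14}$$

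There are two linear magnons and one gapped mode, and no spiral instability.

### C. The staggered moment

The operator $\vec M$ annihilates $|\Phi\rangle$. Its expansion therefore has no term linear in the field, although symmetry would allow one. The bilinear $i\vec\psi^{\,*}\times\vec\psi$ has the wrong character. The leading terms in the density of $\vec M$ are thus

$$a_1\,n\,(\vec\psi+\vec\psi^{\,*})+a_2\,(\pi_2\vec\psi^{\,*}+\pi_2^*\vec\psi),$$

which give

$$m_s=2(a_1+a_2)\,\rho^{3/2}. \tag{15}$$

The coefficient does not vanish identically. By Eq. (3), $\vec M$ contains $\sqrt8\sum_p(\vec\psi_p^{\,\dagger}s_p+{\rm h.c.})$, and the singlet molecule costs energy $4\Gamma$. To leading order in $y/\Gamma$ and $t/\Gamma$, eliminating it from Eq. (11) gives

$$\vec M_{\rm eff}=-\frac{y}{\sqrt2\,\Gamma}\sum_{p,i,\pm}\vec\psi_p^{\,\dagger}\,(\vec\psi_p\cdot\vec\psi_{p\pm3e_i})+{\rm h.c.}$$

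At this order $a_1=0$ and $a_2\ne0$.

## IV. Two Néel phases

Let $G_N$ be the group that preserves a Néel state along $\hat z$. A weak $G_N$-invariant pinning field gaps the magnons. We regard two Néel states as the same phase if, once pinned, they can be joined by a path of gapped $G_N$-invariant Hamiltonians. Point-group eigenvalues are known to distinguish states in this sense [13].

Consider the torus with periods $j(1,1)$ and $j(1,-1)$, with $j$ large and odd. The mirror $\sigma:x\to-x$ belongs to $G_N$. Its eigenvalue $\nu=\pm1$ in the ground state cannot change along a gapped path.

**The dimer state has $\nu=-1$.** The mirror fixes the $2j$ dimers on the line $x=0$, and reverses the $j$ of them that point along $x$. All other dimers are exchanged in pairs, and their signs cancel. Hence $\nu=(-1)^j=-1$.

**The Heisenberg antiferromagnet has $\nu=+1$.** Take $J_1=0$ in Eq. (1), with any staggered field along $\hat z$. After one sublattice is rotated by $\pi$ about $\hat z$, the lowest state in each $S^z$ sector is unique and has positive amplitudes [14]. The mirror preserves the sublattices and permutes the basis states, so it leaves this state unchanged.

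Now consider any transition out of the dimer phase that is controlled by a Gaussian fixed point. The critical multiplet $\Psi$ may have any spin and momentum, and may contain any number of triplons. Let $F_\mu[\Psi]$ be its Landau functional, including the gradient terms and the term $-\mu\int|\Psi|^2$. Suppose that for small $\mu>0$ it is minimized by a $G_N$-invariant field $\Psi_\mu$ that tends to zero with $\mu$. For $\delta>0$, define

$$F_\mu+\delta\int|\Psi-\Psi_\mu|^2=F_{\mu-\delta}-\delta\int(\Psi_\mu^\dagger\Psi+{\rm c.c.})+\text{const}. \tag{16}$$

The right side describes the same system, at a shifted chemical potential and with a $G_N$-invariant pinning field. The left side shows that $\Psi_\mu$ is the unique minimum, and that all fluctuation frequencies about it are at least $\delta$.

First raise $\delta$ from zero to a value of order $\mu$. Then lower $\mu$ to zero at fixed $\delta$. The pinning field disappears, and the path ends at $F_{-\delta}$, which is in the dimer phase. The gap stays open throughout. Corrections to it are small because the couplings are weak near a Gaussian fixed point.

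Every such ordered phase therefore has $\nu=-1$, including the state (13). It is distinct from the Heisenberg Néel phase, although the two have the same order parameter and the same Goldstone modes. Conversely, **no Gaussian transition out of the dimer phase can reach the Heisenberg Néel phase.**

This extends the CB obstruction from single triplons to all bound states. It is also consistent with the result of Lee *et al.* [4] that lattice symmetry forbids single monopoles in the Heisenberg Néel phase.

## V. Fluctuation effects: renormalization group

### A. Flow equations

At $\mu=0$ the propagator is retarded, so particle-hole loops vanish. At one loop, a slow background field can only create a pair of fast particles and absorb it again.

The pair-creation amplitude is $A_{ab}=\partial^2h/\partial\psi_a^*\partial\psi_b^*$. Second-order perturbation theory in a momentum shell of logarithmic width $dl$ gives

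$$\delta h=-\frac12\,{\rm Tr}(A^\dagger A)\int_{\rm shell}\frac{d^2q}{(2\pi)^2}\,\frac1{2cq^2}=-\frac{{\rm Tr}(A^\dagger A)}{8\pi c}\,dl. \tag{17}$$

From Eq. (12),

$$\tfrac12A_{ab}=U\psi_a\psi_b+(V\pi_2+Wn)\,\delta_{ab}+W(\psi_a\psi_b^*+\psi_a^*\psi_b),$$

and hence

$$\tfrac14{\rm Tr}(A^\dagger A)=(U^2+9W^2)\,n^2+(2UV+3V^2+2W^2)\,|\pi_2|^2+(3U+5V)\,W\,n(\pi_2+\pi_2^*).$$

Measuring the couplings in units of $2\pi c$, we obtain

$$\begin{aligned}\partial_lU&=-U^2-9W^2,\\ \partial_lV&=-2UV-3V^2-2W^2,\\ \partial_lW&=-(3U+5V)\,W.\end{aligned} \tag{18}$$

At $W=0$ these reduce to the known equations $\partial_lg=-g^2$ for the two scattering channels $g=U$ and $g=U+3V$ [15]. The coefficients of $W^2$ in the first line and of $VW$ in the last differ from those printed for the sub-model in Ref. [2]. Neither affects the powers of $l$ found below. CB noted that their sub-model has a stable region when its cubic term is absent. We need a stable region that also selects the state (13) at all scales.

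### B. A stable Néel basin

Define $X=-V/U$, $Y=-W/U$ and $ds=U\,dl$. Then

$$\partial_sX=-X+3X^2+2Y^2+9XY^2,\qquad\partial_sY=-Y\,(2-5X-9Y^2). \tag{19}$$

The flow cannot leave the open region

$$\mathcal R:\qquad U>0,\qquad0<X<\tfrac16,\qquad0<Y<\tfrac18 .$$

To see this, note that $\partial_sX=2Y^2>0$ at $X=0$, and that $\partial_sX=-\frac1{12}+\frac72Y^2<0$ at $X=\frac16$. Throughout $\mathcal R$, the coupling $Y$ keeps its sign and obeys $\partial_sY\le-Y$. All the conditions for Eq. (13) hold in $\mathcal R$.

In this region $\partial_sX\le-X/3+2Y^2$, so both $X$ and $Y$ decay exponentially in $s$. Equation (19) then shows that $e^{2s}Y$ has a finite nonzero limit. Furthermore,

$$\partial_s\ln(e^sX)=3X+9Y^2+2Y^2/X\ \ge0 .$$

This gives $X\ge X(0)e^{-s}$, so the right side is integrable and $e^sX$ also has a finite nonzero limit. Finally, $\partial_l(1/U)=1+9Y^2$ gives $1/U\simeq l\propto e^s$. Therefore

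$$U\simeq\frac1l,\qquad V\simeq-\frac{\alpha}{l^2},\qquad W\simeq-\frac{\beta}{l^3}, \tag{20}$$

with nonuniversal constants $\alpha,\beta>0$.

Higher loops do not change this result when the initial $U$ is small. The theory with $V=W=0$ has U(3) symmetry. Every correction to $\partial_lV$ therefore contains a factor $V$ or $W^2$, and every correction to $\partial_lW$ contains a factor $W$. The corrections to Eq. (19) are then of relative order $U\propto e^{-s}$, which is integrable. The renormalization of the field and of $c$ starts at order $W^2$ and is finite. The only relevant coupling is $\mu$.

### C. The lattice model lies in the basin

For $H'=0$, the molecule gas has U(3) symmetry, so $V=W=0$ at all scales. The coupling $U$ is the two-body hard-core amplitude, which decreases as $1/(l+l_0)$ [15]. Fix a scale $l_1$ at which $U$ is small and the irrelevant couplings are negligible. At this finite scale, the effective couplings depend smoothly on the microscopic ones.

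To first order in $H'$, they can be read from its matrix elements between the lowest one-, two- and three-molecule states in a box of side $e^{l_1}$. By the Perron-Frobenius theorem, each of these states is a positive function of the positions times a symmetric spin state.

The $v$ term in Eq. (11) acts only on pairs of total spin zero, and lowers their energy. The $w$ term has the spin structure of the $W$ vertex, and its spatial matrix element is a sum of negative terms. Hence

$$V(l_1)\simeq-C_5\,v,\qquad W(l_1)\simeq-C_6\,w,\qquad C_5,C_6>0 .$$

For small $v$ and $w$, these couplings lie in $\mathcal R$. Since $\mathcal R$ is open, they remain in it under every sufficiently small GSS perturbation. Theorem 1 excludes a competing state of finite density outside the dilute regime. The transition therefore occupies a surface of codimension one in the space of GSS models.

### D. Critical behavior

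For $\mu>0$ the flow stops at $l=\frac12\ln(c/\mu)$. The remaining loop corrections are small in $1/l$. By the symmetry argument above, those that distinguish between orientations or phases of $\vec\psi$ carry a factor $V$ or $W$, so they cannot overturn the minimum (13). The zero-point depletion by the magnons is infrared convergent, and is a fraction of order $l^{-2}$ of $\rho$.

Inserting Eq. (20) into Eqs. (13) and (14), and restoring the factor $2\pi c$, gives

$$\rho\simeq\frac{\mu l}{4\pi c},\qquad v_s^2\simeq\frac{2\alpha c\mu}{l},\qquad\Delta\simeq\frac{2\sqrt\beta\,\mu}{l}.$$

To find $m_s$, add a source for $\vec M$ to $h$ and linearize Eq. (17). If an operator $O$ is quadratic in $\psi^*$, then $\psi_a^*\psi_b^*\,\partial^2O/\partial\psi_a^*\partial\psi_b^*=2O$. This gives

$$\partial_la_i=-Ua_i+O(Va,Wa).$$

The corrections are integrable, and are small for small $v$ and $w$. Thus $a_1+a_2$ stays nonzero and decays as $1/l$. Equation (15) then gives $m_s\propto\rho^{3/2}/l\propto\mu^{3/2}l^{1/2}$, which completes Eq. (2).

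The construction also applies to the stacked lattice of Ref. [2], once hopping between vertically adjacent blocks is added to $K$. In three dimensions the quartic couplings are irrelevant, and their effective values at small $v,w$ have the signs found above. The powers of $\mu$ in Eq. (2) then hold without logarithms.

## VI. Summary

A generic GSS model can pass directly and continuously from the exact dimer phase to a commensurate collinear antiferromagnet. This happens when the softest excitation is a repulsive triplon bound state with the quantum numbers of the Néel vector, with couplings in the basin $\mathcal R$. The critical point is stable in two dimensions. Because the staggered magnetization annihilates the dimer state, its exponent is $3/2$ in place of the mean-field value $1/2$.

The ordered phase differs from the Heisenberg antiferromagnet by a mirror eigenvalue. Among Gaussian transitions, this invariant decides which of the two Néel phases can border the dimer phase.

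Our examples use multispin interactions, and we do not claim that the transition occurs in Eq. (1). We have also not excluded a strongly coupled transition from the dimer phase to the Heisenberg Néel phase.

## Appendix: Energy of the molecule gas

These estimates are lattice versions of standard dilute-gas arguments [10]. In first quantization, $K/t$ is the sum of the squared nearest-neighbor differences of the wave function in each coordinate. The wave function is set to zero on forbidden configurations.

### 1. Proof of Eq. (8)

Divide the square into at most $L^2/\ell^2$ rectangles with sides between $\ell$ and $2\ell$, and drop the bonds between them. In one rectangle, let $E(f)$ be the sum of squared differences of a function $f$.

The normalized cosine modes of the rectangle obey $|\phi_k|^2\le4/\ell^2$, and their eigenvalues are at least a constant times $k^2$. By the Cauchy-Schwarz inequality, for any two sites $p,p_0$,

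$$|f(p)-f(p_0)|^2\le E(f)\,\frac{C}{\ell^2}\sum_{k\ne0}\frac1{k^2}\le C'\ln\ell\;E(f).$$

If $f$ vanishes at some site of the rectangle, it follows that $tE(f)\ge\kappa_\ell\sum_p|f(p)|^2$.

Apply this to each molecule with the others held fixed. The wave function has a zero in every rectangle that contains another molecule. So $K$ is at least $\kappa_\ell$ times the number of molecules that share a rectangle, and this number is at least $N-L^2/\ell^2$.

### 2. Proof of Eq. (9)

Let $f(p)=0$ for $|p|\le2$, let $f(p)=1$ for $|p|\ge R$, and set $f(p)=\ln(|p|/2)/\ln(R/2)$ in between. Then

$$\mathcal E=\sum_{p,i}|\nabla_if(p)|^2\le C/\ln R .$$

Take $\Psi_N=\prod_{i<j}f(p_i-p_j)$, with all molecules in the same internal state, and let $Z_N=\sum\Psi_N^2$. With $\rho'=N/L^2$, choose the largest integer $R$ such that $\rho'(2R+2)^2\le\frac12$. At least half of the sites then lie outside the range of all the other molecules, so $Z_k\ge\frac12L^2Z_{k-1}$ for $k\le N$.

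Since $0\le f\le1$, moving the first molecule along $e_i$ changes $\Psi_N$ by at most $\Psi_{N-1}\sum_j|\nabla_if(p_1-p_j)|$. Square this bound, and in each term drop the factors of $\Psi_{N-1}$ that involve the one or two molecules in the sum.

The diagonal terms contribute at most $NL^2\mathcal E\,Z_{N-2}$. Each $\nabla_if$ is supported on at most $(2R+2)^2$ sites, so by the Cauchy-Schwarz inequality the off-diagonal terms contribute at most $N^2L^2(2R+2)^2\mathcal E\,Z_{N-3}$. Dividing by $Z_N$ gives

$$\frac{\langle K\rangle}{tN}\le4\rho'\mathcal E+8\rho'^2(2R+2)^2\mathcal E\le8\rho'\mathcal E,$$

which is Eq. (9).
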